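\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Mat}{\mathbb M}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}

\theoremstyle{definition}
\newtheorem{idef}{Definition}
\newtheorem{ithm}[idef]{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Wild algebras are not homogeneous:\\[2mm] a proof by derivations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Drozd, a finite-dimensional algebra over an algebraically closed
field $k$ is tame or wild. Crawley-Boevey showed that in the tame case the
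Auslander-Reiten translation fixes almost all indecomposable modules of each
dimension. The converse is the main theorem of a paper of Zhang and Xu. We give a
short proof of it, valid in every characteristic. If the module category is
homogeneous, then differentiating the matrices of an indecomposable module over
$k(x,y)$ produces a self-extension which is split or almost split. For a wild
algebra, the two partial derivatives contradict the uniqueness of almost split
sequences.
\end{abstract}

{\renewcommand\thefootnote{}
\footnotetext{{\it 2020 Mathematics Subject Classification: 16G60, 16G70.}}}

\centerline{\Large\bf Contents}
\medskip

Introduction

1. Modules over the field of rational functions

\quad 1.1 Specializations

\quad 1.2 Constant modules and homogeneous modules

2. Self-extensions given by derivations

\quad 2.1 Definition of the self-extensions

\quad 2.2 Almost split sequences

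3. Non-homogeneity of algebras of wild type

\quad 3.1 A module with two different self-extensions

\quad 3.2 Proof of the main theorem

References

\section*{Introduction}

In this paper $k$ is an algebraically closed field of arbitrary characteristic, and
$\Lambda$ is a finite-dimensional $k$-algebra with identity. Modules are left
modules of finite dimension over the base field. The composite $gf$ means first $f$
and then $g$. We write $\tau=D\Tr$ for the Auslander-Reiten translation, and
$\Sigma=k\langle x,y\rangle$ for the free algebra on two generators.

We first recall the two representation types.

\begin{idef}[\cite{D,CB1}]
The algebra $\Lambda$ is {\it tame} if the following holds for every $d$. There are
finitely many rings $R_i=k[x,\phi_i(x)^{-1}]$ and $\Lambda$-$R_i$-bimodules $T_i$,
free of finite rank over $R_i$, such that the modules
$T_i\otimes_{R_i}R_i/(x-\lambda)^m$, with $\phi_i(\lambda)\ne0$ and $m\geqslant1$,
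represent all but finitely many isomorphism classes of indecomposable
$\Lambda$-modules of dimension at most $d$.

The algebra $\Lambda$ is {\it wild} if there is a $\Lambda$-$\Sigma$-bimodule $T$,
free of finite rank over $\Sigma$, such that $T\otimes_\Sigma-$ takes indecomposable
modules to indecomposable modules, and non-isomorphic modules to non-isomorphic
modules. We call such a $T$ a {\it wild bimodule}.
\end{idef}

Drozd \cite{D} proved that an algebra which is not tame is wild; see also
\cite[Corollary C]{CB1}. In 1988 Crawley-Boevey \cite[Theorem D]{CB1} proved that
over a tame algebra, in each dimension, all but finitely many isomorphism classes of
indecomposable modules $N$ satisfy $\tau N\cong N$. He conjectured the converse.
Bautista, Crawley-Boevey, Lei and Zhang \cite{BCLZ} showed in 2000 that the analogous
converse fails for layered bocses. In 2014 Zhang and Xu \cite{ZX} treated the case of
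algebras, by reductions of matrix bimodule problems and an analysis of five classes
of minimal wild bocses. In 2026 Chen, Chen, Wen and Xia \cite{CCWX} gave a much
shorter proof, based on self-extensions. The theorem is stated in the following terms.

\begin{idef}[\cite{BCLZ}]
An indecomposable module $N$ is {\it homogeneous} if $\tau N\cong N$. The category
mod-$\Lambda$ is {\it homogeneous} if, in each dimension, the non-homogeneous
indecomposable modules form only finitely many isomorphism classes.
\end{idef}

\begin{ithm}\label{main}
The algebra $\Lambda$ is tame if and only if mod-$\Lambda$ is homogeneous.
\end{ithm}

As in \cite{ZX} and \cite{CCWX}, the necessity is Crawley-Boevey's theorem, and
Drozd's theorem reduces the sufficiency to a statement about wild algebras. We prove
that statement in the following form.

\begin{ithm}\label{bound}
If $\Lambda$ has a wild bimodule of rank $r$, then there are infinitely many
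isomorphism classes of non-homogeneous indecomposable $\Lambda$-modules of dimension
at most $r$.
\end{ithm}

The closest earlier work is \cite{CCWX}, where Theorem \ref{bound} is proved with
$r^2$ in place of $r$. Its authors start from modules over a separable closure of
$k(t_1,\dots,t_m)$ and specialize them to a local algebra with radical square zero.
They bound the dimension of the resulting space of self-extensions from above, and
compare this with a lower bound obtained by constructing independent self-extensions
over $\Sigma$. Three ingredients of our proof already occur there: the naturality of
first-order self-extensions, the lifting of direct summands from a specialization,
and an induction in which radical endomorphisms are factored through smaller modules.

The new step is Proposition \ref{key}. We form the self-extensions over the field
$k(x,y)$ itself, by differentiating matrices, and show that they are {\it split or
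almost split}. The uniqueness of almost split sequences then finishes the proof. This
removes the separable closure, the specialization to square-zero algebras and both
dimension estimates. The wild bimodule is applied only to $\Sigma$-modules of
dimension one and two. The proof of Theorem \ref{bound} uses only linear algebra and
textbook Auslander-Reiten theory \cite{ARS}, and is divided into the three sections
listed above.

\section{Modules over the field of rational functions}

Put $K=k(x,y)$ and $\Lambda_K=\Lambda\otimes_kK$. In this section the homogeneity of
$\Lambda$-modules is transferred to $\Lambda_K$-modules. For the use of such modules
in the study of representation type, compare the generic modules of \cite{CB2}.

\subsection{Specializations}

The purpose of this subsection is to compare a $\Lambda_K$-module with its values at
the points of $k^2$.

Every $\Lambda_K$-module $X$ is equipped with a $K$-basis. Thus $X$ is given by a
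$k$-algebra homomorphism $\Lambda\to\Mat_n(K)$, $a\mapsto X(a)$, where $n=\dim_KX$.
A homomorphism $f:X\to Y$ is a matrix over $K$ with $fX(a)=Y(a)f$ for all
$a\in\Lambda$. For a $\Lambda$-module $N$, we equip $N_K=N\otimes_kK$ with a basis
taken from $N$. A module isomorphic to some $N_K$ is called {\it constant}.

A statement holds for {\it general} $p\in k^2$ if it holds outside the zero set of
some non-zero polynomial. Since $k$ is infinite, any finitely many such statements
hold simultaneously at some point. A given matrix $A$ over $K$ has a value $A_p$ at
general $p$. By considering minors, $A_p$ has the same rank as $A$ for general $p$.

As $\Lambda$ is finite-dimensional, for general $p$ the matrices $X(a)_p$ are all
defined and give a $\Lambda$-module $X_p$. Note that $(N_K)_p=N$. Evaluation respects
sums and products, and preserves the rank of a given matrix at general points. Hence
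{\it any given homomorphism, isomorphism, exact sequence or direct sum decomposition
of $\Lambda_K$-modules specializes to one of $\Lambda$-modules at general $p$.}

\begin{lemma}\label{summand}
Let $X,Y$ be $\Lambda_K$-modules. If $Y$ is not isomorphic to a direct summand of
$X$, then for general $p$ the module $Y_p$ is not isomorphic to a direct summand of
$X_p$.
\end{lemma}

\begin{proof}
The space $\Hom(X,Y)$ is the solution space of the linear system $fX(a)=Y(a)f$,
where $a$ runs through a basis of $\Lambda$. Fix a $K$-basis of this space. For
general $p$, the system keeps its rank at $p$, and the chosen solutions are defined
and linearly independent at $p$. Their values therefore form a basis of
$\Hom(X_p,Y_p)$. So for general $p$ every homomorphism $X_p\to Y_p$ is the value of
a homomorphism $X\to Y$. The same holds with $X$ and $Y$ interchanged.

Suppose that $Y_p$ is isomorphic to a direct summand of $X_p$ at such a point. Then
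there are homomorphisms $u:Y\to X$ and $v:X\to Y$, defined at $p$, with $v_pu_p=1$.
The rational function $\det(vu)$ takes the value $1$ at $p$, so $vu$ is invertible.
Thus $u$ is a split monomorphism, a contradiction.
\end{proof}

\begin{lemma}\label{tau}
Let $X$ be a $\Lambda_K$-module. Then $(\tau X)_p\cong\tau(X_p)$ for general $p$.
\end{lemma}

\begin{proof}
Let $J=\rad\Lambda$. Since $\Lambda/J$ is a product of matrix algebras over $k$, the
radical of $\Lambda_K$ is $J_K$, and the projective $\Lambda_K$-modules are, up to
isomorphism, the modules $P_K$ with $P$ projective over $\Lambda$. A minimal
projective presentation of $X$ therefore gives an exact sequence
$$0\longrightarrow Z\stackrel{h}\longrightarrow P_K\stackrel{f}\longrightarrow
Q_K\longrightarrow X\longrightarrow0,\qquad
\Img h\subseteq(JP)_K,\quad \Img f\subseteq(JQ)_K.$$
At general $p$ the sequence stays exact, and $\Img h_p\subseteq JP$,
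$\Img f_p\subseteq JQ$. Hence $f_p:P\to Q$ is a minimal projective presentation of
$X_p$.

Write $f=\sum_jc_jg_j$ with $c_j\in K$ and $g_j\in\Hom_\Lambda(P,Q)$, and let
$\nu=D\Hom_\Lambda(-,\Lambda)$ be the Nakayama functor. The Nakayama functor of
$\Lambda_K$ sends $f$ to the map $\sum_jc_j\nu(g_j):(\nu P)_K\to(\nu Q)_K$, so the
kernel of this map is $\tau X$. The value of the map at $p$ is $\nu(f_p)$, whose
kernel is $\tau(X_p)$. Since kernels specialize at general points, the assertion
follows.
\end{proof}

\subsection{Constant modules and homogeneous modules}

In this subsection we draw a consequence of the following condition on $\Lambda$,
where $d$ is a positive integer.

\medskip
\noindent$({\rm H}_d)$\quad {\it There are only finitely many isomorphism classes of
non-homogeneous indecomposable $\Lambda$-modules of dimension at most $d$.}

\begin{lemma}\label{dichotomy}
Assume $({\rm H}_d)$. If $X$ is an indecomposable $\Lambda_K$-module with
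$\dim_KX\leqslant d$, then $X$ is constant or $\tau X\cong X$.
\end{lemma}

\begin{proof}
Let $N_1,\dots,N_s$ represent the classes in $({\rm H}_d)$, and suppose that $X$ is
not constant. Being indecomposable, $X$ has no direct summand isomorphic to any
$(N_i)_K$. By Lemma \ref{summand}, for general $p$ no $N_i$ is isomorphic to a direct
summand of $X_p$. All indecomposable summands of $X_p$ are then homogeneous, so
$$X_p\cong\tau(X_p)\cong(\tau X)_p\quad\mbox{for general }p$$
by Lemma \ref{tau}. Thus $X$ and $\tau X$ have the same dimension, and $X$ is
isomorphic to a direct summand of $\tau X$ by Lemma \ref{summand}. Hence
$X\cong\tau X$.
\end{proof}

\section{Self-extensions given by derivations}

In this section $\partial$ is a fixed $k$-linear derivation of $K$. We attach a
self-extension to each $\Lambda_K$-module, and determine it under the condition
$({\rm H}_d)$.

\subsection{Definition of the self-extensions}

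The construction in this subsection is classical: it is the Kodaira-Spencer class of
deformation theory, written in matrices. For a matrix $A$ over $K$, put
$$A^\partial=\begin{pmatrix}A&\partial A\\0&A\end{pmatrix},$$
where $\partial$ is applied to each entry. The map $A\mapsto A^\partial$ is
$k$-linear and preserves identity matrices. The Leibniz rule gives
$(AB)^\partial=A^\partial B^\partial$.

\begin{definition}
For a $\Lambda_K$-module $X$, let $X^\partial$ be the $\Lambda_K$-module given by
$a\mapsto X(a)^\partial$. Its block form gives an exact sequence
$$e_\partial(X):\qquad 0\longrightarrow X\longrightarrow X^\partial
\stackrel{\pi_X}\longrightarrow X\longrightarrow0,\qquad \pi_X=(0\ \ I).$$
\end{definition}

\begin{lemma}\label{natural}
(i) If $f:X\to Y$ is a homomorphism, then so is
$f^\partial:X^\partial\to Y^\partial$, and $\pi_Yf^\partial=f\pi_X$.

(ii) If $X$ is constant, then $e_\partial(X)$ splits.
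\end{lemma}

\begin{proof}
(i) From $fX(a)=Y(a)f$ we get $f^\partial X(a)^\partial=Y(a)^\partial f^\partial$.
Both $\pi_Yf^\partial$ and $f\pi_X$ are equal to $(0\ \ f)$.

(ii) The matrices of $N_K$ have entries in $k$, so their derivatives vanish and
$\pi_{N_K}$ has a section $s$. If $f:N_K\to X$ is an isomorphism, then
$f^\partial sf^{-1}$ is a section of $\pi_X$ by (i).
\end{proof}

\subsection{Almost split sequences}

This subsection contains the main step of the proof. We use three standard facts,
which hold over any artin algebra, and in particular over $\Lambda_K$. Let
$$(e):\qquad 0\longrightarrow Y\longrightarrow E\stackrel{\pi}\longrightarrow
X\longrightarrow0$$
be a non-split exact sequence with $X$ indecomposable.

\begin{itemize}
\item[(AR1)] If $(e)$ is almost split, then every homomorphism to $X$ which is not a
split epimorphism factors through $\pi$. This is part of the definition.
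\item[(AR2)] If $Y\cong\tau X$ and every non-invertible endomorphism of $X$ factors
through $\pi$, then $(e)$ is almost split \cite[Proposition V.2.2]{ARS}.
\item[(AR3)] Any two almost split sequences ending in $X$ are isomorphic, and so have
isomorphic middle terms \cite[Theorem V.1.16]{ARS}.
\end{itemize}

\begin{proposition}\label{key}
Assume $({\rm H}_d)$. If $X$ is an indecomposable $\Lambda_K$-module with
$\dim_KX\leqslant d$, then $e_\partial(X)$ is split or almost split.
\end{proposition}

\begin{proof}
We use induction on $\dim_KX$. Suppose that $e_\partial(X)$ does not split. Then $X$
is not constant by Lemma \ref{natural} (ii), so $\tau X\cong X$ by Lemma
\ref{dichotomy}. By (AR2), it suffices to show that each non-invertible endomorphism
$f$ of $X$ factors through $\pi_X$.

Decompose $\Img f=W_1\oplus\dots\oplus W_m$ into indecomposable modules, with $m=0$
if $f=0$. Then $\dim_KW_i<\dim_KX$, and
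$$f=\sum_{i=1}^m v_iu_i\qquad\mbox{with}\quad u_i:X\to W_i,\quad v_i:W_i\to X.$$
No $u_i$ is a split epimorphism, since $X$ is indecomposable and of larger dimension
than $W_i$. By induction, $e_\partial(W_i)$ is split or almost split. In either case,
using (AR1) in the second, there is a homomorphism $\tilde u_i:X\to W_i^\partial$
with $\pi_{W_i}\tilde u_i=u_i$. Lemma \ref{natural} (i) now gives
$$\pi_X\sum_{i=1}^m v_i^\partial\tilde u_i=\sum_{i=1}^m v_i\pi_{W_i}\tilde u_i
=\sum_{i=1}^m v_iu_i=f.$$
Thus $f$ factors through $\pi_X$.
\end{proof}

\begin{example}
Let $\Lambda$ be the Kronecker algebra, and let $X$ be the representation
$K\rightrightarrows K$ with maps $1$ and $x$. For $\partial=\partial/\partial x$, the
module $X^\partial$ is $K^2\rightrightarrows K^2$ with maps $I$ and
$\left(\begin{smallmatrix}x&1\\0&x\end{smallmatrix}\right)$, and $e_\partial(X)$ is
the almost split sequence at the mouth of a homogeneous tube. For
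$\partial=\partial/\partial y$ the sequence splits.
\end{example}

\section{Non-homogeneity of algebras of wild type}

In this section Proposition \ref{key} is applied to the two partial derivatives
$\px=\partial/\partial x$ and $\py=\partial/\partial y$ of $K$.

\subsection{A module with two different self-extensions}

In this subsection we construct the required module from a wild bimodule.

\begin{lemma}\label{wild}
If $\Lambda$ has a wild bimodule $T$ of rank $r$, then there is an indecomposable
$\Lambda_K$-module $M$ of dimension $r$ such that $M^{\px}$ and $M^{\py}$ are
indecomposable and not isomorphic.
\end{lemma}

\begin{proof}
In a $\Sigma$-basis of $T$, the action of $\Lambda$ is given by a $k$-algebra
homomorphism $\theta:\Lambda\to\Mat_r(\Sigma)$. Put $F=T\otimes_\Sigma-$. For a
$\Sigma$-module $L$, the matrix of $a\in\Lambda$ on $F(L)$ is obtained from
$\theta(a)$ by replacing each entry $w$ with the matrix of $w$ on $L$. Let
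$w\mapsto\bar w$ be the canonical homomorphism $\Sigma\to k[x,y]\subset K$, and
define $M$ by $M(a)=\overline{\theta(a)}$.

Fix $p=(\lambda,\mu)\in k^2$. Define three $\Sigma$-modules by listing the matrices
of $x$ and $y$:
$$S:\ (\lambda),\ (\mu);\qquad
U:\ \begin{pmatrix}\lambda&1\\0&\lambda\end{pmatrix},\
\begin{pmatrix}\mu&0\\0&\mu\end{pmatrix};\qquad
V:\ \begin{pmatrix}\lambda&0\\0&\lambda\end{pmatrix},\
\begin{pmatrix}\mu&1\\0&\mu\end{pmatrix}.$$
All three are indecomposable. Moreover $U\not\cong V$, because $x$ acts as a scalar
on $V$ but not on $U$. An element $w\in\Sigma$ acts on $S$, $U$ and $V$ by the
matrices $\bar w_p$, $(\bar w^{\px})_p$ and $(\bar w^{\py})_p$ respectively. Indeed,
each of these expressions is a $k$-algebra homomorphism in $w$ which takes the listed
values at $x$ and $y$. After reordering bases, we obtain
$$M_p\cong F(S),\qquad (M^{\px})_p\cong F(U),\qquad (M^{\py})_p\cong F(V).$$

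As $T$ is a wild bimodule, for every $p$ these three modules are indecomposable, and
the last two are not isomorphic. A non-trivial decomposition of $M$, $M^{\px}$ or
$M^{\py}$, or an isomorphism $M^{\px}\cong M^{\py}$, would specialize at general $p$.
Hence none exists.
\end{proof}

\subsection{Proof of the main theorem}

We can now prove the two theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{bound}]
Suppose to the contrary that $({\rm H}_r)$ holds, and take $M$ as in Lemma
\ref{wild}. The sequences $e_{\px}(M)$ and $e_{\py}(M)$ do not split, since their
middle terms are indecomposable. By Proposition \ref{key} both are almost split.
Hence $M^{\px}\cong M^{\py}$ by (AR3), which contradicts Lemma \ref{wild}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Lambda$ is tame, then mod-$\Lambda$ is homogeneous by \cite[Theorem D]{CB1}. If
$\Lambda$ is not tame, then by Drozd's theorem it has a wild bimodule, say of rank
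$r$. By Theorem \ref{bound}, in some dimension $d\leqslant r$ there are infinitely
many isomorphism classes of non-homogeneous indecomposable modules. So mod-$\Lambda$
is not homogeneous.
\end{proof}

\begin{remark}
The proof of Proposition \ref{key} forms the image of an endomorphism. This step is
not available for the representations of a general bocs, which need not form an
abelian category. Thus the argument does not conflict with the homogeneous wild bocs
of \cite{BCLZ}.
\end{remark}

\end{document}
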